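\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{lemalph}[thmalph]{Lemma}

\newtheorem*{thmnonplanar}{Theorem~\ref{thm:nonplanar}}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\begin{document}

\title[Planar compactifications of $\mathbb{R}$ and arc-like continua]{Planarity of compactifications of $\mathbb{R}$ characterizes arc-like continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a continuum $X$ is arc-like if and only if every compactification of a line with remainder $X$ embeds in the plane. This solves the planar case of a problem posed by Nadler in 1972. One implication is a theorem of Ammerlaan and Hoehn. For the other, we show that a continuum which is not arc-like is the remainder of a non-planar compactification of a line, one end of which converges to any prescribed point.
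\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is about how the remainder of a compactification of a line decides whether the compactification is planar. Following Nadler \cite{nadler1972}, a continuum $X$ has \emph{property $(\beta_n)$} if all compactifications of a line with remainder $X$ embed in $\mathbb{R}^n$. In Problem~4 of that 1972 paper he asked which continua have this property. Our main result, Theorem~\ref{thm:main}, solves the problem for $n=2$: they are exactly the arc-like continua.

By a \emph{continuum} we mean a compact connected metric space. A \emph{line} is a copy of $\mathbb{R}$, and a \emph{ray} is a copy of $[0,\infty)$. If a line or ray is dense in a continuum $Y$, then $Y$ is a \emph{compactification} of it, and its complement in $Y$ is the \emph{remainder}. A \emph{chain cover} is an open cover $U_1,\ldots,U_k$ in which $U_i$ meets $U_j$ precisely when $|i-j|\leq1$. A continuum is \emph{arc-like}, or \emph{chainable}, if it has chain covers of arbitrarily small mesh.

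Nadler's problem grew out of his work with Quinn \cite{nadler-quinn1972,nadler-quinn1973}. Arc-like continua are planar \cite{bing1951}, but whether they have property $(\beta_2)$ stayed open for fifty years. Building on the solution of the Nadler-Quinn accessibility problem \cite{aah}, Ammerlaan and Hoehn showed that they do.

\begin{thmalph}[Theorem~1.2 of \cite{ah}]
\label{thm:ah}
Every arc-like continuum has property $(\beta_2)$.
\end{thmalph}

To our knowledge, it was not known whether any other continuum has the property. It is easy to rule out a circle or a simple triod. The difficulty lies with continua which imitate arc-like ones closely. For example, Hoehn constructed a non-chainable plane continuum of span zero \cite{hoehn2011}, and a non-chainable tree-like continuum with uncountably many disjoint copies in the plane \cite{hoehn2013}. The following theorem covers all cases at once.

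\begin{theorem}
\label{thm:nonplanar}
Suppose $X$ is a continuum which is not arc-like, and let $x_0\in X$. Then there is a compactification of a line with remainder $X$ which does not embed in the plane, and in which one end of the line converges to $x_0$.
\end{theorem}

Together with Theorem~\ref{thm:ah}, this gives the answer to Nadler's problem in the plane.

\begin{theorem}
\label{thm:main}
A continuum has property $(\beta_2)$ if and only if it is arc-like.
\end{theorem}

Theorem~\ref{thm:main} is also a characterization of chainability by a condition which mentions neither covers nor maps to arcs. Span zero \cite{lelek1964} was long a candidate for such a condition, until the example of \cite{hoehn2011}. Both ends of the line are needed: every compactification of a ray whose remainder is a circle is planar, since the ray can be drawn with a steadily decreasing radial coordinate. We do not settle the problem for rays, nor Nadler's problem for $n\geq3$.

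We prove Theorem~\ref{thm:nonplanar} by contradiction, working with finite sequences of points of $X$. A plane arc can be straightened to a path from a family of subexponential growth. From this we deduce that all sufficiently fine sequences of length $n$ can be traced, moving back and forth, along a single sequence of length $O(n)$. Next, a spiralling line shows that every sufficiently fine closed sequence can be folded onto an arc. On the other hand, if $X$ is not arc-like, then for every sequence $y$ there is a fine sequence which cannot be traced along $y$. For a suitable $y$, repeated folding shortens it so much that it can be traced along $y$ after all.

The tool for handling plane arcs is Minc's derivative \cite{minc1994,minc1997}, as developed by Skopenkov \cite{skopenkov2003}. Our taut paths are relatives of the reduced words of \cite{aslam-rivest} and \cite{pratt-hartmann}. Lemma~\ref{lem:lower} adapts the propagation method of constraint satisfaction \cite{feder-vardi}, and the minimax step in Proposition~\ref{prop:host} is borrowed from boosting \cite{freund}.

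\section{Preliminaries}
\label{sec:prelim}

Fix a non-degenerate continuum $X$ in the Hilbert cube $\mathcal{Q}\subset\ell^2$, with the norm metric $d$, and a point $x_0\in X$.

\subsection{Words and lifts}

A \emph{word} is a finite sequence $w=w_0\ldots w_n$ of points of $X$. Its \emph{length} is $|w|=n$, its \emph{positions} are $0,\ldots,n$, and its \emph{subwords} are the words $w[a,b]=w_a\ldots w_b$. Its reverse is $\overline{w}$. If $v$ begins where $w$ ends, $wv$ is the concatenation, with the common point written once. A word is a \emph{$\delta$-walk} if consecutive points are at distance at most $\delta$, and a \emph{$\delta$-loop} if in addition $w_0=w_n$. For each $\delta>0$ there is $N$ such that any two points of $X$ are joined by a $\delta$-walk of length at most $N$. We call such walks \emph{connectors}.

\begin{defn*}
An \emph{$\eta$-lift} of $w$ into $v$ is a function $h$ from the positions of $w$ to those of $v$ such that $|h(i+1)-h(i)|\leq1$ and $d(w_i,v_{h(i)})\leq\eta$ for all $i$. We call $\eta$ the \emph{tolerance} and $v[\min h,\max h]$ the \emph{image}. The lift is \emph{closed} if $h(0)=h(|w|)$.

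The word $w$ \emph{$\eta$-crosses} $v$ if a subword of $w$ has an $\eta$-lift into $v$ which starts at $0$ and ends at $|v|$. It \emph{$\eta$-sweeps} $v$ if it $\eta$-crosses $v$ or $\overline{v}$. It is \emph{$(\sigma,n)$-wide} if every $\sigma$-lift of $w$, into any word, has an image of length at least $n$.
\end{defn*}

The following facts are immediate, and are used throughout.
\begin{enumerate}[label=(L\arabic*)]
\item Lifts can be composed, and the tolerances add. Crossing and sweeping are transitive in the same sense.
\item The image of an $\eta$-lift of $w$ has length at most $|w|$. It is a $(\delta+2\eta)$-walk if $w$ is a $\delta$-walk.
\item If $u$ is a subword of the image of a lift of $w$, then on some subword of $w$ of length at least $|u|$ the lift runs from one end of $u$ to the other without leaving $u$.
\item If $w$ is $(\sigma,n)$-wide and has an $\eta$-lift into $v$, where $\eta\leq\sigma$, then $v$ is $(\sigma-\eta,n)$-wide. In particular $|v|\geq n$.
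\end{enumerate}

Let $\xi=\xi_0\xi_1\ldots$ be a dense sequence in $X$ with $\xi_0=x_0$ and $d(\xi_i,\xi_{i+1})\to0$. Define $\alpha\colon\mathbb{R}\to\mathcal{Q}$ to be $x_0$ on $(-\infty,0]$ and to run linearly from $\xi_i$ to $\xi_{i+1}$ on $[i,i+1]$. Put $\lambda(t)=(\alpha(t),t)$, and
\[ Y_\xi=(X\times\{\infty\})\cup\lambda(\mathbb{R})\subset\mathcal{Q}\times(\mathbb{R}\cup\{\infty\}), \]
where $\mathbb{R}\cup\{\infty\}$ is the circle. Identifying $X\times\{\infty\}$ with $X$, we see that $Y_\xi$ is a compactification of a line with remainder $X$, and that $\lambda(t)\to x_0$ as $t\to-\infty$.

\subsection{Paths in plane graphs}

Graphs are finite and simple. A \emph{path} is a finite sequence of vertices in which consecutive terms are adjacent; repetitions are allowed. The terminology for words applies to paths, with exact equality of vertices in place of a tolerance.

Thicken a plane graph $G$, replacing vertices by disks and edges by bands. A path is \emph{drawable} if some arc in the thickening, with its endpoints in disks, visits the disks in the order given by the path and passes through the bands along lengthwise \emph{strands}. A closed path is \emph{cyclically drawable} if the same can be done with a simple closed curve. Subpaths of either kind of path are drawable. These notions depend only on the graph and the cyclic order of the edges at each vertex, and we identify plane graphs for which these agree. Inside a disk, a drawing consists of disjoint chords and possibly end pieces. A chord with both ends on the same band is a \emph{hairpin}.

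A \emph{run} of a path $w$ with $|w|\geq1$ is a maximal subpath which uses only one edge. The \emph{derivative} $w'$ is the sequence of the edges of the successive runs. For closed paths the derivative can also be taken cyclically. Conversely, let $u=u_0\ldots u_n$ be a sequence of edges in which consecutive terms are distinct and share a vertex. Let $\widehat{u}$ be the shortest path with derivative $u$. It traverses $u_0$ and $u_n$ once. It traverses any other $u_j$ once or twice, according as $u_{j-1}$ and $u_{j+1}$ meet $u_j$ at different vertices or at the same vertex. (If $n=0$, orient $u_0$ either way.) Thus
\begin{equation}
\label{eq:hat}
|u|+1\leq|\widehat{u}|\leq2\max\{|u|,1\}.
\end{equation}

The next lemma is essentially due to Minc \cite{minc1997}; see also Lemmas~2.1 and~2.2 of \cite{skopenkov2003}. We include a proof of the form we need.

\begin{lemalph}
\label{lem:minc}
Let $w$ be a drawable path in $G$ with $|w|\geq1$. There is a plane graph $G'$, whose vertices are the edges of $G$ and in which only edges with a common vertex are adjacent, such that
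\begin{enumerate}
\item $w'$ is drawable in $G'$; and
\item if $u$ is drawable in $G'$, then $\widehat{u}$ is drawable in $G$.
\end{enumerate}
The cyclic version of \textup{(1)} holds for cyclically drawable paths which use at least two edges.
\end{lemalph}

\begin{proof}
Take a drawing of $w$. A hairpin cuts off from its disk a region containing only hairpins and end pieces attached to the same band. So we can push all hairpins and end pieces into the bands. The remaining chords which join a given pair of bands are parallel, and we enclose them in a rectangle, with the rectangles pairwise disjoint. Regard the old bands as disks and these rectangles as bands. This is the thickening of a plane graph $G'$, and the curve is now a drawing of $w'$.

For (2), draw $u$ in this thickening. Inside an old band, the chords which join its two ends cut it into strips. In each strip, the other chords and end pieces are attached to the left end or to the right end. Stretch those attached on the left along the top of the strip, and those attached on the right along the bottom, until they just enter the old disk at the opposite end. The result is a drawing of $\widehat{u}$.
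\end{proof}

\begin{lemma}
\label{lem:hat}
If $w'$ lifts into $u$, then $w$ lifts into $\widehat{u}$. If $w'$ crosses $u$ and $|u|\geq1$, then $w$ crosses $\widehat{u}$.
\end{lemma}

\begin{proof}
Let $h$ be a lift of $w'$. Send the vertex between the $i$-th and $(i+1)$-st runs of $w$ to the position of $\widehat{u}$ between its runs numbered $h(i)$ and $h(i+1)$. It remains to lift each run of $w$ into the corresponding run of $\widehat{u}$, with the ends as prescribed. If the latter has length one, there is a unique lift, and it has the right ends. If it has length two, it has the form $aba$. A run of $w$ from $a$ to $a$ can then be lifted from either end of it to either end, and a first or last run of $w$ has only one prescribed end. This proves the first claim. The first and last runs of $\widehat{u}$ have length one, so they are entirely covered by any run lifted into them. This gives the second claim.
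\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\subsection{Consequences of planarity}

Call a path \emph{taut} if neither it nor any of its iterated derivatives has a run of length greater than two. Subpaths of taut paths are taut.

\begin{prop}
\label{prop:taut}
Let $G$ be a plane graph.
\begin{enumerate}
\item Every drawable path in $G$ lifts into a taut drawable path in $G$.
\item The number $p(n)$ of taut drawable paths in $G$ of length at most $n$ satisfies $\frac1n\log p(n)\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (1) by induction on length, for all $G$ at once. Paths of length $0$ are taut. Otherwise $|w'|<|w|$, so $w'$ lifts into a taut drawable path $u$ in $G'$. Then $\widehat{u}$ is taut, it is drawable by Lemma~\ref{lem:minc}, and $w$ lifts into it by Lemma~\ref{lem:hat}.

For (2), call $i$ a \emph{turn} of $w$ if $w_{i-1}=w_{i+1}$. Turns correspond to hairpins. Consider the drawable paths in a fixed plane graph which have length at most $n$ and at most $b$ turns. In a drawing there are at most $2n$ ends of strands. Record the number of strands in each band, the number of chords joining each pair of distinct bands, the two strand ends at which the arc starts and finishes, and the sets of left ends and of right ends of hairpins. These data determine the path. Indeed, since chords are disjoint, the ends of hairpins are matched like parentheses, and the other chords are then determined by their numbers and the cyclic orders. So the number of such paths is at most
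\begin{equation}
\label{eq:count}
(n+2)^c\Big(\sum_{i\leq b}\binom{2n}{i}\Big)^2,
\end{equation}
where $c$ depends only on the graph.

Now fix $k$. A taut path is determined by its derivative up to eight choices, because the lengths of its interior runs are forced. Hence only boundedly many taut paths fail to have a $k$-th derivative, and the others are determined by it up to $8^k$ choices. By Lemma~\ref{lem:minc}, the $k$-th derivative of a drawable path is drawable in one of finitely many plane graphs.

Let $w$ be taut. A turn $efe$ of $w'$ comes from a run on $f$ which starts and ends at the common vertex of $e$ and $f$. This run has length two, so its middle is a turn of $w$. Turns of $w'$ at distance $s\geq1$ give turns of $w$ at distance at least $s+1$. By induction, distinct turns of the $k$-th derivative give turns of $w$ at distance greater than $k$. So if $|w|\leq n$, we may take $b=n/k+1$ in \eqref{eq:count}. It follows that $\limsup\frac1n\log p(n)=O(k^{-1}\log k)$, and $k$ was arbitrary.
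\end{proof}

\begin{prop}
\label{prop:both}
Let $w$ be a cyclically drawable path in a plane graph with at most $E$ edges. Let $P$ be a subpath of $w$ which has no lift into a path of length at most $6^kE$. Then there is a path $J$ with $k\leq|J|\leq2^k$ such that $P$ crosses $J$, and $w$, repeated periodically, crosses $\overline{J}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:hat} and \eqref{eq:hat}, the $k$-th derivative of $P$ exists and has length greater than $3^kE$. It is part of the $k$-th cyclic derivative of $w$, which is cyclically drawable in a plane graph $G_k$. A plane graph has at most three times as many edges as vertices, so $G_k$ has at most $3^kE$ edges. Hence the $k$-th derivative of $P$ traverses some edge $e$ twice. By the Jordan curve theorem, adjacent strands of a simple closed curve in a band have opposite directions. So the $k$-th derivative of $w$ traverses $e$ in both directions.

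Orient $e$ as it is traversed by the derivative of $P$, and obtain $J$ from $e$ by applying $u\mapsto\widehat{u}$ exactly $k$ times. Lemma~\ref{lem:hat} and \eqref{eq:hat} complete the proof.
\end{proof}

A \emph{labelled graph} is a plane graph whose vertices are labelled by points of a fixed countable dense subset of $X$. There are countably many labelled graphs, and we regard their paths as words.

\begin{lemma}
\label{lem:discrete}
Suppose $Y_\xi$ is planar, and let $\eta>0$. Then there are a labelled graph $G$ and integers $i_0,c$ with the following property. For arbitrarily large $T$, there is a cyclically drawable path in $G$ which consists of the image of a non-decreasing $\eta$-lift of $\xi[i_0,T]$, followed by a path of length at most $c$.
\end{lemma}

\begin{proof}
Regard $Y=Y_\xi$ as a subset of the plane. It has empty interior, since the line is open and dense in it. Take a fine square grid, and choose in each open square a point outside $Y$. Join the points chosen in adjacent squares by segments, which we call \emph{gates}. They cut the plane into small cells. Let $G_0$ be a large finite part of the dual graph; its edges correspond to gates. There is $\rho>0$ such that any set of diameter less than $\rho$ which comes within $\rho$ of $Y$ meets at most one gate. Choose $i_0$ so that $\lambda([i,i+1])\cup\{\xi_i\}$ has Euclidean diameter less than $\rho$ for $i\geq i_0$.

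Let $\Delta$ be a small closed round disk centred at $x_0$. Let $s<0<t$ be the parameters closest to $0$ at which $\lambda$ meets $\Delta$. Then $\lambda([s,t])$, together with a chord of $\Delta$, is a simple closed curve. As $\Delta$ shrinks, $T=\lfloor t\rfloor$ tends to infinity. The curve consists of the arcs $\lambda([i,i+1])$ for $i_0\leq i<T$, and at most $c$ other arcs of diameter less than $\rho$. Here $c$ is independent of $\Delta$, because $\lambda$ converges at $-\infty$. Replace the curve by a close polygonal approximation which is simple and transverse to the gates, so that each of these arcs still meets at most one gate.

The curve determines a cyclically drawable path in $G_0$. Its cyclic derivative lists the gates crossed, without consecutive repetitions, and by Lemma~\ref{lem:minc} it is cyclically drawable in a plane graph $G$. There are finitely many possibilities for $G$, so one of them occurs for arbitrarily large $T$. Label each gate by a point of the dense set which is nearly closest to it. Send $i\in[i_0,T]$ to the last gate crossed before the point corresponding to $\lambda(i)$. This function is non-decreasing, with steps at most one, and the rest of the path has length at most $c$. The gate assigned to $i$ is a side of a cell close to $\xi_i$. So if the grid is fine enough, the tolerance is at most $\eta$.
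\end{proof}

\subsection{Hosts and wide walks}

From here to the end of the proof of Theorem~\ref{thm:nonplanar}, we make the following assumption.
\begin{equation}
\label{eq:standing}
\text{$X$ is not arc-like, and every $Y_\xi$ is planar.}\tag{$*$}
\end{equation}
Fix $\varepsilon>0$ such that $X$ has no chain cover of mesh at most $3\varepsilon$. Whenever a statement provides a number $\delta$ for a given $\eta$, any smaller $\delta$ also works, and we take $\delta\leq\eta$.

\begin{lemma}
\label{lem:lower}
For each $\delta\in(0,\varepsilon]$ there is an integer $D\geq1$ with the following property. For every word $y$ and every integer $p$, there is a $\delta$-loop $\omega_p$ at $x_0$, with $|\omega_p|\leq D$, such that every $\varepsilon$-lift of $\omega_p$ into $y$ which starts at a position $\leq p$ ends at a position $\leq p-1$.
\end{lemma}

\begin{proof}
Let $F\ni x_0$ be a finite set such that the open $\delta/2$-balls about its points cover $X$, and let $N=|F|$. Any two points of $F$ are joined by a $\delta$-walk in $F$ of length less than $N$. Consider the states $(x,b)$, with $x\in F$ and $b$ an integer in $[p-N,p+N]$. We allow two kinds of move between states:
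\begin{itemize}
\item from $(x,b)$ to $(x',b+1)$, if $d(x,x')\leq\delta$;
\item from $(x,b)$ to $(x,b-1)$, if $b$ is not a position of $y$ or $d(x,y_b)>\varepsilon$.
\end{itemize}

Suppose no state with $b=p-N$ can be reached from $(x_0,p)$. Let $\psi(x)$ be the least $b$ for which $(x,b)$ can be reached, so that $p-N<\psi(x)<p+N$. By minimality, $d(x,y_{\psi(x)})\leq\varepsilon$, and $|\psi(x)-\psi(x')|\leq1$ whenever $d(x,x')\leq\delta$. Let $U_i$ be the union of the balls about the points with $\psi(x)=i$. Since $X$ is connected, the non-empty sets $U_i$ form a chain cover. Its mesh is at most $3\varepsilon$, a contradiction.

So a state with $b=p-N$ is reached in at most $N(2N+1)$ moves. Fewer than $N$ further moves lead to a state $(x_0,b)$ with $b<p$. The moves of the first kind trace a loop $\omega_p$. By induction along the moves, a lift which starts at a position $\leq p$ is at a position $\leq b$ whenever the state is $(x,b)$.
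\end{proof}

\begin{prop}
\label{prop:host}
For each $\eta>0$ there are $\delta>0$ and an integer $C$ such that, for every $n\geq1$, there is an $\eta$-walk of length at most $Cn$ into which every $\delta$-walk of length at most $n$ has an $\eta$-lift.
\end{prop}

We call such an $\eta$-walk a \emph{host} for length $n$.

\begin{proof}
\emph{Claim 1. For each $\eta>0$ there are $\delta>0$ and a labelled graph $G$ such that every $\delta$-walk has an $\eta$-lift into a taut drawable path in $G$.}

If not, list the labelled graphs as $G_1,G_2,\ldots$, each appearing infinitely often. Choose a $\frac1m$-walk $u_m$ with no $\eta$-lift into a taut drawable path in $G_m$. Join these walks by finer and finer, denser and denser walks to form a sequence $\xi$. By Lemma~\ref{lem:discrete} and Proposition~\ref{prop:taut}(1), there is a single $G$ such that all but finitely many $u_m$ have $\eta$-lifts into taut drawable paths in $G$. This is a contradiction.

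\emph{Claim 2. For each $\eta>0$ there are $\delta>0$, an integer $C$ and a finite set $\Sigma\subset X$ with the following property. For every $n\geq1$ and every probability measure $\mu$ on a finite set of $\delta$-walks of length at most $n$, there is an $\eta$-walk in $\Sigma$ of length at most $Cn$ into which walks of total measure greater than $\frac14$ have $\eta$-lifts.}

Take $\delta$ and $G$ from Claim~1 for $\eta/3$, and let $\Sigma$ be the set of labels. Using connectors and repeated points, extend each walk to a loop at $x_0$ of length exactly $\ell=n+2N$. Suppose that no $\eta$-walk in $\Sigma$ of length at most $3\ell$ has the required property.

Choose $t$ loops independently according to $\mu$. Their concatenation has an $\eta/3$-lift whose image is a taut drawable path $z$. Here $|z|\leq t\ell$ and $z$ is an $\eta$-walk. Let the lift of the $i$-th loop start in $[q_i\ell,(q_i+1)\ell)$. That loop then lifts into the part of $z$ between positions $(q_i-1)\ell$ and $(q_i+2)\ell$. Since $|q_{i+1}-q_i|\leq1$, there are at most $(t+1)3^t$ possible sequences $(q_i)$. For fixed $z$ and $(q_i)$, the probability that all $t$ loops lift into their respective parts is at most $4^{-t}$. Therefore
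\[ 1\leq p(t\ell)\,(t+1)\,(3/4)^t . \]
For large $t$ this contradicts Proposition~\ref{prop:taut}(2). So Claim~2 holds with $C=3(1+2N)$.

Now apply Claim~2 to $\eta/3$, obtaining $\delta_1$ and $C_1$. Apply it again to $\delta_1$, obtaining $\delta_2$, $C_2$ and $\Sigma$. Put $\delta=\delta_2/3$, and let $F$ be a finite $\delta$-net in $X$. Let $\mathcal{A}$ be the finite set of $\delta_2$-walks in $F$ of length at most $n$. Every $\delta$-walk of length at most $n$ is pointwise within $\delta$ of a member of $\mathcal{A}$. Let $\mathcal{B}$ be the finite set of $\delta_1$-walks in $\Sigma$ of length at most $C_2n$.

By Claim~2 and von Neumann's minimax theorem, there is a probability measure $\nu$ on $\mathcal{B}$ such that each member of $\mathcal{A}$ has $\delta_1$-lifts into members of $\mathcal{B}$ of total measure at least $\frac14$. Apply Claim~2 to $\nu$, then to the normalized restriction of $\nu$ to the walks not yet lifted, and so on. After at most five steps we have five $\eta$-walks, each of length at most $C_1C_2n$, such that the members of $\mathcal{B}$ with no $\eta/3$-lift into any of them have measure at most $(3/4)^5<\frac14$. So each member of $\mathcal{A}$ lifts into a member of $\mathcal{B}$ which lifts into one of the five. Since $\delta+\delta_1+\eta/3\leq\eta$, joining the five walks by connectors gives a host.
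\end{proof}

Let $\delta_0$ be given by Proposition~\ref{prop:host} for $\eta=\varepsilon/2$, and put $\sigma_0=\delta_0/3$.

\begin{lemma}
\label{lem:wide}
For each $\delta\in(0,\sigma_0]$ there is an integer $B$ with the following property. For every $\delta$-walk $\beta$ and every $n\geq|\beta|\geq1$, there is a $(\sigma_0,n)$-wide $\delta$-loop at $x_0$ of length at most $Bn$, in which every subword of length $B|\beta|$ contains $\beta$.
\end{lemma}

\begin{proof}
Extend $\beta$ by connectors to a loop $\beta^+$ at $x_0$, and put $b=|\beta^+|$. Let $y$ be a host for length $n$, with tolerance $\varepsilon/2$. Take the loops of Lemma~\ref{lem:lower} for $y$. An $\varepsilon$-lift into $y$ of the block
\[ \beta^+\,\omega_{p+b}\,\omega_{p+b-1}\cdots\omega_{p-b+1} \]
which starts at a position $\leq p$ ends at a position $\leq p-b$. Concatenate these blocks for $p=|y|,|y|-b,\ldots$, as long as $p\geq0$. The resulting loop has no $\varepsilon$-lift into $y$. Its length is at most $(2D+1)(|y|+b)$, and each block has length at most $(2D+1)b$. This gives the required bounds.

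If the loop had a $\sigma_0$-lift with an image of length less than $n$, that image would be a $\delta_0$-walk, and would have an $\varepsilon/2$-lift into $y$. The composition would be an $\varepsilon$-lift into $y$, which is impossible.
\end{proof}

The next lemma finds one word which accommodates many given walks at regular intervals. The constant does not depend on the number of walks or on their lengths.

\begin{lemma}
\label{lem:regular}
For each $\eta>0$ there are $\delta>0$ and an integer $C$ with the following property. Given $\delta$-walks $\beta_1,\ldots,\beta_r$ of positive length and an integer $m$, there is an $\eta$-walk $y$ with $|y|\geq m$ such that, for at least $r/C$ indices $i$, the walk $\beta_i$ has an $\eta$-lift into every subword of $y$ of length $C|\beta_i|$.
\end{lemma}

\begin{proof}
We may assume that $\eta\leq\sigma_0$ and $m\geq\max|\beta_i|$. Take $\delta$ and $C_1$ from Proposition~\ref{prop:host}, and $B$ from Lemma~\ref{lem:wide}. For each $i$, let $U_i$ be a $(\sigma_0,2m)$-wide loop given by Lemma~\ref{lem:wide} for $\beta_i$. Lift every $U_i$ into one host for length $2Bm$. Cut the host into consecutive pieces of length $m$, discarding any leftover. There are at most $C=2BC_1$ pieces, and the image of each $U_i$ contains one. So some piece $y$ lies in at least $r/C$ of the images. For these indices, (L3) shows that each subword of $y$ of length $C|\beta_i|$ receives a lift of a subword of $U_i$ which contains $\beta_i$.
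\end{proof}

\begin{lemma}
\label{lem:common}
For each $\eta>0$ there is $\delta>0$ such that, for every integer $B\geq1$, there is an integer $A\geq2$ with the following property. Let $\sigma\geq\eta$, let $L$ and $n$ be positive integers, and let $\gamma$ be a $\delta$-walk such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\gamma$ is $(\sigma,2n)$-wide and $|\gamma|\leq2Bn$; and
\item for $1\leq j\leq A$, every subword of $\gamma$ of length $n$ contains a $(\sigma,A^jL)$-wide word of length at most $BA^jL$.
\end{enumerate}
Then there is a $(\sigma-\eta,L)$-wide $\eta$-walk $v$, with $|v|\leq n$, which is $\eta$-swept by every $\delta$-walk into which $\gamma$ has a $\delta$-lift.
\end{lemma}

\begin{proof}
Take $\delta_1$ and $C$ from Lemma~\ref{lem:regular} for $\eta/2$. Take $\delta$ and $C_1$ from Proposition~\ref{prop:host} for $\delta_1/2$. Let $N$ bound the length of $\delta_1$-connectors. Put $k=2BC_1$ and $A=Ck(B+N)$.

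Cut a host for length $2Bn$ into consecutive pieces of length $n$, discarding any leftover. Let $P_1,\ldots,P_s$ be the pieces which $\gamma$ $\delta_1$-sweeps, so $s\leq k$. Suppose $\gamma$ has a $\delta$-lift into a $\delta$-walk $U$. The image lifts into the host, and by (a) the image of the composite lift contains a piece. Hence $U$ $\delta_1$-sweeps some $P_i$. Taking $U=\gamma$ shows that $s\geq1$. It now suffices to find $v$ which is $\eta/2$-swept by every $P_i$.

By (b), (L3) and (L4), each $P_i$ contains, for each $j\leq A$, a $(\sigma-\delta_1,A^jL)$-wide word $P_{ij}$ of length at most $BA^jL$. Join $P_{1j},\ldots,P_{sj}$ by connectors to form a $\delta_1$-walk $\beta_j$. Then $C|\beta_j|\leq A^{j+1}L$. Since $A/C\geq s$, Lemma~\ref{lem:regular} gives a long word $y$ and indices $j_1>\cdots>j_s$ such that $\beta_{j_i}$ has an $\eta/2$-lift into every subword of $y$ of length $A^{j_i+1}L$.

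Put $v^0=y$. Inductively, lift $P_{ij_i}$ into $v^{i-1}$, and let $v^i$ be the image. The induction can continue, because $|v^i|\geq A^{j_i}L\geq A^{j_{i+1}+1}L$. The word $v=v^s$ is a subword of every $v^i$, so every $P_i$ sweeps it. The other properties follow from (L2) and (L4).
\end{proof}

\subsection{Folding loops}

This is the step at which the second end of the line matters.

\begin{prop}
\label{prop:fold}
For each $\sigma>0$ there is $\delta>0$ such that every $\delta$-loop has a closed $\sigma$-lift into some word.
\end{prop}

\begin{proof}
Let $w$ be a loop with no closed $\sigma$-lift, and put $p=|w|$. We begin with two observations.

\emph{First, $w^t$ is $(\sigma,t)$-wide.} A lift with a shorter image takes the same value at two multiples of $p$, which gives a closed lift of a power of $w$. Extend this lift periodically. The maximum of its translates by multiples of $p$ is a closed lift of $w$.

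\emph{Second, if $|v|>2p$, then the powers of $w$ cannot $\sigma$-cross both $v$ and $\overline{v}$.} Otherwise, repeat $w$ periodically along $\mathbb{Z}$, and let $f$ and $g$ be lifts of subwords into $v$ which run from $0$ to $|v|$ and from $|v|$ to $0$, respectively. Extend both to $\mathbb{Z}$ by constants. For $c\in\mathbb{Z}$ put $\tau_c(i)=\min\{f(i),g(i+cp)\}$. The number $\max\tau_c$ is $0$ for large $c$, is $|v|$ for very negative $c$, and changes by at most $p$ when $c$ changes by one. Choose $c$ with $p<\max\tau_c\leq2p$. Then $h(i)=\max_j\tau_c(i+jp)$ has period $p$ and steps at most one. Its values lie strictly between $0$ and $|v|$, so they are values of the original lifts. Thus $h$ gives a closed $\sigma$-lift of $w$, a contradiction.

Now suppose the proposition fails for $\sigma$. Take $\delta$ from Lemma~\ref{lem:common} for $\eta=\sigma/2$. For each $m\geq1$, let $w_m$ be a $\min\{\frac{\delta}{3},\frac1m\}$-loop with no closed $\sigma$-lift. Let $\kappa_m$ be a $\frac1m$-dense $\frac1m$-walk from the base point of $w_{m-1}$ (from $x_0$ if $m=1$) to that of $w_m$. We will choose directions for the loops, and exponents $t_m$, so that $Y_\xi$ is not planar for
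\[ \xi=\kappa_1w_1^{t_1}\kappa_2w_2^{t_2}\cdots . \]

Suppose the directions of $w_1,\ldots,w_m$ and the numbers $t_1,\ldots,t_{m-1}$ have been chosen. Let $L>2\max\{|w_m|,|w_{m+1}|\}$. By the first observation, Lemma~\ref{lem:common} applies with $B=|w_m|$ to $\gamma_m=w_m^{2n}$, for large $n$. It gives a word $v_m$ with $|v_m|\geq L$. By the second observation, after reversing $v_m$ if necessary, no power of $w_m$ $\sigma$-crosses $v_m$. After reversing $w_{m+1}$ if necessary, no power of $w_{m+1}$ does so either. Put
\begin{gather*}
b_m=|\kappa_1w_1^{t_1}\cdots\kappa_m|+|\kappa_{m+1}|+m,\qquad g_m=|\gamma_m|+|w_m|,\\
k_m=2b_m+3g_m+6,\qquad t_m=6^{k_m}m+1 .
\end{gather*}

Apply Lemma~\ref{lem:discrete} to $\xi$, with tolerance $\delta/3$. For a large $T$ as in that lemma, define $m$ by requiring that position $T$ lies in $\kappa_{m+1}w_{m+1}^{t_{m+1}}$. We may assume that $m$ exceeds $c$ and the number of edges of $G$, and that $w_m^{t_m}$ begins after position $i_0$. Read cyclically, the path given by the lemma has the form $PS_1P^*S_2$. Here $P$ is the image of $w_m^{t_m}$, the path $P^*$ is trivial or the image of a subword of $w_{m+1}^{t_{m+1}}$, and $|S_1|,|S_2|\leq b_m$.

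By the first observation, $P$ has no lift into a path of length less than $t_m$. So Proposition~\ref{prop:both} gives a path $J$, with $k_m\leq|J|\leq2^{k_m}$, such that $P$ crosses $J$, and some subpath $V$ of the periodic path lifts into $J$ from the last position to the first. As $V$ cannot contain $P$, it is a subpath of $PS_1P^*S_2P$. The parts of $V$ in $S_1$ and $S_2$ have images of length at most $b_m$. By the choice of $k_m$, there is a subpath $J_1$ of $J$, of length $g_m$, whose positions avoid both of these images. Then $P$ crosses $J_1$, and $P$ or $P^*$ crosses $\overline{J_1}$. Since the lift of $\xi[i_0,T]$ is non-decreasing, each of $J_1$ and $\overline{J_1}$ is $\delta/3$-crossed by a power of $w_m$ or of $w_{m+1}$.

By (L2) and (L3), $J_1$ is a $\delta$-walk into which $\gamma_m$ has a $\delta$-lift. So $J_1$ sweeps $v_m$; that is, $J_1$ or $\overline{J_1}$ $\sigma/2$-crosses $v_m$. Hence a power of $w_m$ or of $w_{m+1}$ $\sigma$-crosses $v_m$, contrary to the construction.
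\end{proof}

\subsection{Conclusion}

\begin{thmnonplanar}
Suppose $X$ is a continuum which is not arc-like, and let $x_0\in X$. Then there is a compactification of a line with remainder $X$ which does not embed in the plane, and in which one end of the line converges to $x_0$.
\end{thmnonplanar}

\begin{proof}
If not, then \eqref{eq:standing} holds. Put $\eta_1=\sigma_0/10$. Choose $\eta_2,\eta_3,\ldots$ with $\eta_{j+1}\leq\eta_j/3$, so small that $\eta_{j+1}$ serves as $\delta$ for $\eta=\eta_j$ in Proposition~\ref{prop:host} and in Lemmas~\ref{lem:regular} and~\ref{lem:common}. By Proposition~\ref{prop:fold} and (L2), we may also require that
\begin{equation}
\label{eq:fold}
\text{every $\eta_{j+1}$-loop has a closed $\eta_j$-lift whose image is an $\eta_j$-walk.}
\end{equation}

\emph{Step 1: three words at each scale.} For each large integer $L$ we construct words $\gamma_L$, $v_L$ and $I_L$, of length $O(L)$.

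Take $B_0$ from Lemma~\ref{lem:wide} for $\delta=\eta_5$, and $A$ from Lemma~\ref{lem:common} for $\eta=\eta_3$ and $B=B_0$. For $1\leq j\leq A$, Lemma~\ref{lem:wide} gives a $(\sigma_0,A^jL)$-wide $\eta_5$-loop at $x_0$ of length at most $B_0A^jL$. The concatenation $\beta$ of these loops has length at most $B_0A^{A+1}L$. Put $n=B_0^2A^{A+1}L$. By Lemma~\ref{lem:wide} again, there is a $(\sigma_0,2n)$-wide $\eta_5$-walk $\gamma_L$ of length at most $2B_0n$, in which every subword of length $n$ contains $\beta$. Lemma~\ref{lem:common} now gives a $(\sigma_0-\eta_3,L)$-wide $\eta_3$-walk $v_L$, with $|v_L|\leq n$, which is $\eta_3$-swept by every $\eta_4$-walk into which $\gamma_L$ has an $\eta_4$-lift.

Close up $v_L$ with an $\eta_3$-connector, which has length at most $L/3$ when $L$ is large. Let $I_L$ be the image of a closed $\eta_2$-lift of this loop, as in \eqref{eq:fold}. Suppose $I_L$ has an $\eta_1$-lift into some word. The composite lift of $v_L$ has an image of length at least $L$, and its first and last positions differ by at most $L/3$. So it goes out and back across a subword $u$ with $|u|\geq L/3$. That is, $v_L$ $2\eta_1$-crosses both $u$ and $\overline{u}$.

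\emph{Step 2: two long words.} Join $I_L$ by a connector to a host for length $L$ with tolerance $\eta_2$, obtaining an $\eta_2$-walk $\beta_L$. Join $\gamma_L$ to a host for length $L$ with tolerance $\eta_5$, obtaining an $\eta_5$-walk $\beta_L^*$. Both have length $O(L)$. Apply Lemma~\ref{lem:regular} with $\eta=\eta_1$ to the walks $\beta_L$, and then with $\eta=\eta_4$ to the walks $\beta_L^*$ for the values of $L$ selected the first time.

We obtain an integer $B$ with the following property. From any list of $Bq$ large integers one can select $q$, and find arbitrarily long words $y$ and $z$, with $z$ an $\eta_4$-walk, such that for each selected $L$ the walk $\beta_L$ has an $\eta_1$-lift into every subword of $y$ of length $BL$, and $\beta_L^*$ has an $\eta_4$-lift into every subword of $z$ of length $BL$. By Step~1, the following hold for each selected $L$.
\begin{enumerate}[label=(\roman*)]
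\item Every $\eta_3$-walk of length at most $L$ has a $2\eta_1$-lift into $y[0,BL]$.
\item Every $\eta_6$-walk of length at most $L$ has a $2\eta_4$-lift into $z$.
\item Every subword of $y$ of length $BL$ has a subword $u$, with $|u|\geq L/3$, which is $\varepsilon$-crossed by every word that $\varepsilon/2$-sweeps a subword of $z$ of length $BL$.
\end{enumerate}
For (iii), note that such a subword of $z$ $\eta_3$-sweeps $v_L$, that both $v_L$ and its reverse $2\eta_1$-cross $u$, and that $3\eta_1\leq\varepsilon/2$.

The number $B$ is now fixed. Choose $K$ with $2^K\geq200B^2$. For $\delta=\eta_{6+K}$, take $D$ from Lemma~\ref{lem:lower}, and let $N$ bound the length of connectors. Choose $r\geq1$ with $D(1-\frac1{4B})^r\leq B$. Starting from a sufficiently rapidly increasing list, select $r+2$ integers $\ell_1<\cdots<\ell_r<m<m'$, so that
\begin{gather*}
\ell_1\geq12(2D+1),\qquad \ell_i\geq2D\ell_{i-1},\\
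m\geq100DB\ell_r,\qquad m\geq10N,\qquad m'\geq D(Bm+1)+KN .
\end{gather*}
Take the corresponding words $y$ and $z$, both longer than $Bm'$. Using the $\eta_{6+K}$-loops of Lemma~\ref{lem:lower} for $y$, put
\[ W=\omega_{Bm}\,\omega_{Bm-1}\cdots\omega_0 . \]
Then $W$ has no $\varepsilon$-lift into $y[0,Bm]$. We will construct one.

\emph{Step 3: $W$ moves slowly along $z$.} For a word $U$, let $M_\tau(U)$ be the greatest length of a subword of $z$ which $U$ $\tau$-sweeps, or $0$ if there is none. We have $M_\tau(U)\leq|U|$ and $M_\tau(UU')\leq M_\tau(U)+M_\tau(U')$. If $U$ $\eta$-sweeps $V$, then $M_{\tau-\eta}(V)\leq M_\tau(U)$. For an interval $Q\subset\{0,\ldots,Bm\}$ with $\#Q$ elements, let $W_Q$ be the subword of $W$ formed by the loops $\omega_p$ with $p\in Q$. Write $M(Q)=M_{\varepsilon/2}(W_Q)$.

We first show that every interval of $B\ell_i$ indices contains an interval $Q$ with
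\begin{equation}
\label{eq:slow}
\#Q\geq\ell_i/4\qquad\text{and}\qquad M(Q)\leq B\ell_i .
\end{equation}
Let $u=y[a,b]$ be given by (iii) for the subword of $y$ of length $B\ell_i$ which starts at the first of these indices. Let $Q=\{p:a+D<p<b-D\}$. Then $\#Q\geq\ell_i/3-2D-1\geq\ell_i/4$. Consider an $\varepsilon$-lift into $u$ of a subword of $W_Q$, which starts at position $a$ of $y$, during the loop $\omega_p$. Up to the end of that loop its position is at most $a+D\leq p-1$. By Lemma~\ref{lem:lower}, it then starts each later loop $\omega_{p'}$ at a position $\leq p'<b-D$. So it never reaches $b$. Thus $W_Q$ does not $\varepsilon$-cross $u$, and (iii) gives \eqref{eq:slow}.

Put $\ell_0=0$, $\varphi_0=D$ and $\varphi_i=2+(1-\frac1{4B})\varphi_{i-1}$. We claim that for $0\leq i\leq r$ and every interval $Q$,
\begin{equation}
\label{eq:speed}
M(Q)\leq\varphi_i\,\#Q+DB\ell_i .
\end{equation}
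This is clear for $i=0$. For $i\geq1$, cut $Q$ into blocks of $B\ell_i$ indices and a shorter leftover, which contributes at most $DB\ell_i$. In each block, use \eqref{eq:slow} on a subinterval and the inductive hypothesis on the two remaining parts. The block contributes at most
\[ B\ell_i+\varphi_{i-1}\big(B-\tfrac14\big)\ell_i+2DB\ell_{i-1}\leq\varphi_iB\ell_i . \]
This proves \eqref{eq:speed}.

Now $\varphi_r\leq8B+D(1-\frac1{4B})^r\leq9B$. So $M(Q)\leq m/10$ whenever $\#Q\leq m/(100B)$. Consequently $W$ is a concatenation of at most $200B^2$ pieces, each with $M_{\varepsilon/2}\leq m/10$. The point is that this number of pieces does not depend on $K$.

\emph{Step 4: folding $K$ times.} Put $U_0=W$, $n_0=200B^2$ and $\tau_0=\varepsilon/2$. Suppose $j<K$, and that $U_j$ is an $\eta_{6+K-j}$-walk which is a concatenation of at most $n_j$ pieces with $M_{\tau_j}\leq m/10$. Close it up with a connector, which counts as one more such piece because $N\leq m/10$. By \eqref{eq:fold}, the resulting loop has a closed $\eta_{5+K-j}$-lift whose image is an $\eta_{5+K-j}$-walk $U_{j+1}$.

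Cut the loop at two places where the lift is at the first and at the last position of $U_{j+1}$. There are now at most $n_j+3$ pieces, so one of the two arcs of the loop consists of at most $n_{j+1}=(n_j+3)/2$ of them. Along that arc the lift runs from one end of $U_{j+1}$ to the other. Cut $U_{j+1}$ at the furthest position reached by the end of each piece. This divides $U_{j+1}$ into at most $n_{j+1}$ subwords, each of which is trivial or swept by one piece. Each therefore has $M_{\tau_{j+1}}\leq m/10$, where $\tau_{j+1}=\tau_j-\eta_{5+K-j}$.

After $K$ steps we have $n_K\leq3+n_0/2^K\leq4$ and $\tau_K\geq\varepsilon/2-2\eta_6\geq2\eta_4$. Hence $M_{2\eta_4}(U_K)\leq4m/10$. Moreover, $U_K$ is an $\eta_6$-walk of length at most $|W|+KN\leq m'$, and $W$ has a $2\eta_6$-lift into it. By (ii), $U_K$ has a $2\eta_4$-lift into $z$. The image is an $\eta_4$-walk of length at most $4m/10$, so by (i) it has a $2\eta_1$-lift into $y[0,Bm]$. Composing these lifts, we obtain a lift of $W$ into $y[0,Bm]$ with tolerance at most $6\eta_1\leq\varepsilon$. This contradicts the construction of $W$.
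\end{proof}

\begin{thmmain}
A continuum has property $(\beta_2)$ if and only if it is arc-like.
\end{thmmain}

\begin{proof}
Arc-like continua have the property by Theorem~\ref{thm:ah}. No other continuum has it, by Theorem~\ref{thm:nonplanar}.
\end{proof}

\end{document}
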